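# Vertex algebras for extended affine Lie algebras of arbitrary nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricted modules of extended affine Lie algebras (EALAs) of nullity 2 have been identified with φ-coordinated modules of vertex algebras by Chen–Li–Tan and Chen–Tan–Yu. We prove this correspondence, with its integrable version, for EALAs of maximal type of every nullity and with every centreless core. When the centroid has rank at least 2 we also allow an arbitrary affine cocycle, at the cost of requiring finitely many central zero modes to vanish. The main tool is an automatic locality theorem that needs no formula for the cocycle. Two examples show that the rank restriction and the zero modes cannot be avoided in this construction.

## 1. Introduction

### 1.1. Known results

Chen, Li and Tan [CLT] attached a vertex algebra to the toroidal EALA of nullity 2 with a Rao–Moody cocycle. They proved that the restricted modules are its φ-coordinated modules, and that the integrable restricted modules are the φ-coordinated modules of a quotient.

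The strongest extension known to me is due to Chen, Tan and Yu [CTY], who treat EALAs of maximal type and nullity 2 using equivariant φ-coordinated quasi modules. Their proof uses the classification of centreless cores in nullity 2 and computes with explicit models. They raise the question of associating vertex algebras to EALAs of nullity at least 2 in general.

Related results appear in [CLTW, CLY, CLiTW2]. In higher nullity, particular modules were built from vertex algebras in [B, BL].

We remove the restriction on the nullity and treat arbitrary affine cocycles. For an arbitrary cocycle there are no explicit commutators to compute with. Their role is taken by Theorem 3.1 and Lemma 2.2.

### 1.2. Extended affine Lie algebras

We work over $\mathbb C$. All EALAs are tame and have nullity $n\ge1$. By Neher's structure theory [N1, N2] (see also [AF, §4]), such an algebra has the form
$$E=L\oplus K\oplus D=\bigoplus_{\lambda\in\Lambda}E^\lambda,\qquad \Lambda\cong\mathbb Z^n,$$
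with the following ingredients.

* $L=\bigoplus L_\alpha^\lambda$ is a centreless Lie torus. It is graded-simple, its support generates $\Lambda$, and each $L^\lambda$ is finite-dimensional. It has a nondegenerate graded invariant form $(\,|\,)$, unique up to a scalar. A nonzero $e\in L_\alpha^\lambda$ with $\alpha\neq0$ is a *real root vector*. It lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ of $L$ with $f\in L_{-\alpha}^{-\lambda}$.
* The centroid of $L$ is the group algebra $\bigoplus_{\gamma\in\Gamma}\mathbb Ct^\gamma$ of a subgroup $\Gamma\subset\Lambda$. This subgroup has rank $n$, except possibly when $L\cong\mathfrak{sl}_N(Q)$ for a quantum torus $Q$.
* For $\theta\in\operatorname{Hom}(\Lambda,\mathbb C)$, let $d_\theta$ act on $L^\lambda$ by $\theta(\lambda)$. The Lie algebra $\operatorname{SCDer}L$ is spanned by the $t^\gamma d_\theta$ with $\theta(\gamma)=0$, and
$$[t^\gamma d_\theta,t^\eta d_\psi]=t^{\gamma+\eta}\big(\theta(\eta)d_\psi-\psi(\gamma)d_\theta\big).\tag{1}$$
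 $D$ is a graded subalgebra of $\operatorname{SCDer}L$ such that $D^0$ separates the points of $\Lambda$. The space $K$ is its graded dual: $K^\gamma=(D^{-\gamma})^*$.
* $\tau:D\times D\to K$ is an *affine cocycle*. This means a 2-cocycle such that $\tau(D^0,D)=0$ and $\tau(d,d')(d'')$ is alternating.

The bracket is as follows. We have $[K,L+K]=0$, the algebra $D$ acts naturally on $L$ and coadjointly on $K$, and
$$[l,l']=[l,l']_L+\sigma(l,l'),\quad \sigma(l,l')(d)=(dl|l'),\qquad [d,d']=[d,d']_D+\tau(d,d').$$
The core $E_c=L\oplus K$ is perfect and generated by the real root vectors. Its centralizer in $E$ is $K$. Put
$$D'=\bigoplus_{\gamma\ne0}D^\gamma,\qquad E'=E_c\oplus D',$$
so that $E=E'\rtimes D^0$. For $\lambda\in\Lambda$, define the central element $k_\lambda\in K^0$ by $k_\lambda(d_\theta)=\theta(\lambda)$.

As in [CTY], $E$ has *maximal type* if $E_c$ is centrally closed. This forces $D=\operatorname{SCDer}L$. Then $K^\gamma=(\Lambda\otimes\mathbb C)/\mathbb C\gamma$ consists of the functionals $t^\gamma k_p:t^{-\gamma}d_\theta\mapsto\theta(p)$. The *Rao–Moody cocycles* [EM] are
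$$\tau_\mu(t^\gamma d_\theta,t^\eta d_\psi)=-\mu\,\theta(\eta)\psi(\gamma)\,t^{\gamma+\eta}k_\gamma\qquad(\mu\in\mathbb C).$$

Fix $0\ne\delta\in\Lambda$. An $E$-module $W$ is *restricted* if for all $w\in W$ and $\lambda\in\Lambda$ we have $E^{\lambda+j\delta}w=0$ for $j\gg0$. It has *level* $\ell$ if $k_\delta$ acts as $\ell$. It is *integrable* if real root vectors act locally nilpotently. Call $\ell$ *integral* if $\ell_e:=(e|f)\ell$ is a nonnegative integer for every real root vector $e$.

### 1.3. Modules for vertex algebras

Let a subgroup $G\subset\mathbb C^\times$ act on a vertex algebra $V$ by automorphisms $\rho_g$. An *equivariant φ-coordinated quasi module* [Li2, CTY] is a space $W$ with a linear map $Y_W(\cdot,z):V\to\operatorname{Hom}(W,W((z)))$ satisfying two conditions.

First, $Y_W(\mathbf 1,z)=1$ and $Y_W(\rho_gv,z)=Y_W(v,gz)$.

Second, for $v,v'\in V$ there is a nonzero polynomial $q$ with roots in $G$ such that $q(z_1/z_2)Y_W(v,z_1)Y_W(v',z_2)$ lies in $\operatorname{Hom}(W,W((z_1,z_2)))$ and
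$$q(e^{z_0})Y_W(Y(v,z_0)v',z_2)=\big(q(z_1/z_2)Y_W(v,z_1)Y_W(v',z_2)\big)\big|_{z_1=z_2e^{z_0}}.\tag{2}$$
For $G=1$ these are the φ-coordinated modules of [CLT].

Suppose also that an abelian Lie algebra $\mathfrak d$ acts on $V$ by derivations commuting with $G$. Let $\mathcal M(V)$ be the category of such $W$ with a $\mathfrak d$-action satisfying $[d,Y_W(v,z)]=Y_W(dv,z)$. For a subspace $Z\subset V$, let $\mathcal M_Z(V)$ be the full subcategory on which the constant term of $Y_W(v,z)$ vanishes for all $v\in Z$.

### 1.4. Results

**Theorem 1.** *Let $E$ be an EALA of maximal type and any nullity $n\ge 1$, and let $\ell\in\mathbb C$. Assume one of the following:*

* **(A)** $\operatorname{rk}\Gamma\ge2$, *$\tau$ is arbitrary, and $0\neq\delta\in\Gamma$;*
* **(B)** $\Gamma\neq0$, *$\tau=\tau_\mu$, and $0\ne\delta\in\Gamma$;*
* **(C)** $\Gamma=0$ *(so $\tau=0$), and $\delta$ is primitive in $\Lambda$.*

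*Then there are a vertex algebra $V=V_E(\ell)$, with actions of a group $G\subset\mathbb C^\times$ and a subspace $\mathfrak d\subset D^0$, and a subspace $Z\subset V$, with the following properties.*

1. *The category of restricted $E$-modules of level $\ell$ is isomorphic to $\mathcal M_Z(V)$. The isomorphism preserves underlying spaces and maps, and generators of $V$ act by generating series of elements of $E$.*
2. *Nonzero integrable restricted modules of level $\ell$ can exist only for integral $\ell$. For such $\ell$, the integrable restricted modules correspond exactly to $\mathcal M_Z(V/J)$, where $J$ is the ideal defined in §5.*
3. *In cases (B) and (C), $Z=0$. In case (A), $\dim Z\le 2n-2$, and the constant terms attached to $Z$ are endomorphisms of every object of $\mathcal M(V)$.*
4. *In cases (A) and (B), $G$ is finite cyclic, and it is trivial if $\delta$ is primitive in $\Lambda$. In case (B), $\mathfrak d$ is spanned by one element, which acts as the translation operator.*

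This covers every EALA of maximal type except those with $\operatorname{rk}\Gamma=1$ and $\tau\ne0$. Case (B) includes the toroidal and twisted toroidal EALAs of all nullities. For the toroidal algebra with $n=2$, omitting $\mathfrak d$ gives the theorem of [CLT].

In case (A), the assumptions of maximal type and $\operatorname{rk}\Gamma\ge 2$ can be replaced by a weaker condition:

* **(A′)** $\dim D^\gamma$ is independent of $\gamma\in\Gamma\setminus\{0\}$. There is $u\ne0$ with $t^\delta d_u,\,t^{2\delta}d_u\in D$ such that the $D^\gamma$ with $u(\gamma)\neq0$ generate $D'$.

This also covers EALAs built on Hamiltonian vector fields (§4.1). Section 6 gives the two examples mentioned in the abstract.

## 2. Conformal algebras of fields

### 2.1. Covariant algebras

Write the bracket of a Lie conformal algebra $R$ as $[a_sb]=\sum_k\frac{s^k}{k!}a_{(k)}b$; see [K]. Let $G\subset\mathbb C^\times$ act faithfully on $R$ by automorphisms. Assume that for all $a,b$ we have $[(\rho_ga)_sb]=0$ for all but finitely many $g$.

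The Lie algebra $\mathcal L(R)$ is spanned by symbols $a\langle i\rangle$, linear in $a\in R$, for $i\in\mathbb Z$. Its relations and bracket are
$$(\partial a)\langle i\rangle=-i\,a\langle i\rangle,\qquad(\rho_ga)\langle i\rangle=g^{-i}a\langle i\rangle,$$
$$[a\langle i\rangle,b\langle j\rangle]=\sum_{g\in G}\sum_{k\ge0}g^i\,\frac{i^k}{k!}\,\big((\rho_ga)_{(k)}b\big)\langle i+j\rangle.\tag{3}$$
Let $V(R)$ be the universal enveloping vertex algebra of $R$. We use the following published result.

**Fact 1** ([CLiTW1, Theorem 5.12]; see [CTY, §2.2]). *The formula $Y_W(a,z)=\sum_i a\langle i\rangle z^{-i}$ identifies equivariant φ-coordinated quasi $V(R)$-modules with those $\mathcal L(R)$-modules $W$ in which, for all $a$ and $w$, one has $a\langle i\rangle w=0$ for $i\gg0$.*

### 2.2. Local systems

Write $\delta=T\delta_0$ with $T\ge1$ and $\delta_0$ primitive. Choose a homomorphism $\deg:\Lambda\to\mathbb Z$ with $\deg\delta_0=1$. Let $\mathfrak g$ be a $\Lambda$-graded Lie algebra.

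A *field* of class $c\in\Lambda/\mathbb Z\delta$ is a function $a$ on the coset $c$ with $a(\lambda)\in\mathfrak g^\lambda$. Put $(\partial a)(\lambda)=-\deg(\lambda)a(\lambda)$.

Let $S_i$ shift the $i$-th argument of a function by $\delta$. Fields $a,b$ are *local* if $(S_1-S_2)^p[a(\lambda),b(\nu)]=0$ for some $p$. Equivalently, there is a polynomial $[a_sb]=\sum_k \frac{s^k}{k!}a_{(k)}b$ with fields as coefficients such that
$$[a(\lambda),b(\nu)]=[a_s b](\lambda+\nu)\big|_{s=\deg\lambda}.\tag{4}$$
This polynomial is unique.

A *local system* is a direct sum $R=\bigoplus_cR_c$ of spaces of pairwise local fields, closed under $\partial$ and all products $a_{(k)}b$. It is a Lie conformal algebra. Indeed, the axioms are polynomial identities, and by (4) they follow from those of $\mathfrak g$.

**Lemma 2.1** (Dong's lemma; see [K]). *Pairwise local fields generate a local system.*

*Proof.* Applying $\partial$ preserves locality. Let $a,b,b'$ be pairwise local with exponent $p$. The function $[a(\lambda_1),[b(\lambda_2),b'(\lambda_3)]]$ is killed by $(S_2-S_3)^p$. By the Jacobi identity it is also killed by $(S_1-S_2)^p(S_1-S_3)^p$, and hence by $(S_1-S_3)^{3p}$. Expand the inner bracket by (4) and compare powers of $\deg\lambda_2$. This shows that $a$ is local with each $b_{(k)}b'$. ∎

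Let $G$ be the group of $T$-th roots of unity. It acts on $R_c$ by $\rho_g=g^{-\deg\lambda}$, for any $\lambda\in c$. For $a\in R_c$ we have $a\langle i\rangle=0$ unless $i\in\deg(c)$. Put $a[\lambda]=T^{-1}a\langle\deg\lambda\rangle$ for $\lambda\in c$. Then $\mathcal L(R)$ is $\Lambda$-graded, with
$$\mathcal L(R)^\lambda\cong R_c/(\partial+\deg\lambda)R_c\qquad(\lambda\in c).\tag{5}$$
By (3) and (4), the map $\pi:a[\lambda]\mapsto a(\lambda)$ is a homomorphism $\mathcal L(R)\to\mathfrak g$.

The formula $(d_\theta a)(\lambda)=\theta(\lambda)a(\lambda)$ defines a derivation of $R$ that commutes with $G$ and is compatible with $\pi$. It preserves $R_c$ because it acts there as a scalar minus $\theta(\delta)\partial/T$.

The next lemma determines the size of $R$ without computing any products.

**Lemma 2.2.** *Suppose that the centre of $\mathfrak g$ lies in $\mathfrak g^0$. Suppose that for each class $c$, the dimension $m_c=\dim\mathfrak g^\lambda$ is finite and independent of $\lambda\in c\setminus\{0\}$. Let $R$ be a local system whose values span $\mathfrak g$, and let $R^{\rm cen}\subset R_0$ consist of its fields with central values. Then:*

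1. *$R_c\cong\mathbb C[\partial]^{m_c}$ for $c\ne0$, and $R_0\cong\mathbb C[\partial]^{m_0}\oplus R^{\rm cen}$;*
2. *$\pi$ is surjective, and its kernel is central and lies in $\mathcal L(R)^0$;*
3. *$\dim\mathcal L(R)^0=\dim\mathfrak g^\delta+\dim R^{\rm cen}$.*

*Proof.* For a finite set $A$ of fields in $R$, define
$$\Phi_A:R_c\to\bigoplus_{b\in A}R[s],\qquad a\mapsto([a_sb])_{b\in A}.$$
We have $\Phi_A(\partial a)=-s\Phi_A(a)$. So the image is a submodule of a free $\mathbb C[s]$-module, and is therefore free.

Suppose $\Phi_A(a_1),\dots,\Phi_A(a_k)$ are independent over $\mathbb C[s]$. Then their values at $s=\deg\lambda$ are linearly independent for all but finitely many $\lambda\in c$. By (4), the value of $\Phi_A(a)$ at $s=\deg\lambda$ is a linear function of $a(\lambda)$. Hence the $a_i(\lambda)$ are independent for such $\lambda$, and $k\le m_c$.

Choose $A$ so that the image has maximal rank. For $A'\supset A$, the projection $\operatorname{im}\Phi_{A'}\to\operatorname{im}\Phi_A$ is a surjection between free modules of equal finite rank, so it is an isomorphism. Thus $\ker\Phi_A$ consists of the fields that commute with all of $R$. These are the fields in $R_c\cap R^{\rm cen}$. They are supported at $\lambda=0$, so $\partial$ kills them.

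It follows that $R_c$ is the direct sum of $R_c\cap R^{\rm cen}$ and a free module of rank at most $m_c$. By (5), $\dim\mathcal L(R)^\lambda$ equals that rank for $0\ne\lambda\in c$. Since $\pi$ is surjective, the rank is $m_c$ and $\pi$ is bijective in every nonzero degree. This proves (1) and (3).

Finally, if $a(0)=0$, then (4) gives $a_{(0)}b=0$ for every $b$. So $a[0]$ is central in $\mathcal L(R)$. ∎

## 3. Automatic locality

**Theorem 3.1.** *Let $\mathfrak g$ be a $\Lambda$-graded Lie algebra, and let $u\in\operatorname{Hom}(\Lambda,\mathbb C)$ satisfy $u(\delta)=0$. Let $x\in\mathfrak g^\delta$ and $y\in\mathfrak g^{2\delta}$, and put $X=\operatorname{ad}x$, $Y=\operatorname{ad}y$. Suppose $X$ and $Y$ preserve a filtration $0=\mathfrak g_0\subset\dots\subset\mathfrak g_r=\mathfrak g$ by graded subspaces, and that:*

* *if $u(\lambda)=0$, then $X$ vanishes on each $(\mathfrak g_i/\mathfrak g_{i-1})^\lambda$;*
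* *if $u(\lambda)\ne0$, then $X:\mathfrak g^\lambda\to\mathfrak g^{\lambda+\delta}$ is bijective, and $X^2=u(\lambda)Y$ on each $(\mathfrak g_i/\mathfrak g_{i-1})^\lambda$.*

*Call a field $a$ of class $c$ flat if $u(c)\ne0$ and $Xa(\lambda)=u(c)\,a(\lambda+\delta)$ for all $\lambda\in c$. Then any two flat fields are local. Every element of $\mathfrak g^\lambda$ with $u(\lambda)\neq0$ is a value of a flat field.*

*Proof.* The last assertion follows from the bijectivity of $X$.

Put $\mathfrak g^c=\bigoplus_{\lambda\in c}\mathfrak g^\lambda$. If $u(c)=0$, then $X^r$ vanishes on $\mathfrak g^c$. In particular $X^ry=0$, so $(\operatorname{ad}X)^rY=0$. If $u(c)\ne0$, define operators on $\mathfrak g^c$ by
$$P=X/u(c),\qquad N=Y-u(c)P^2.$$
Then $P$ preserves the filtration, $N$ lowers it by one step, and
$$(\operatorname{ad}P)^rN=0.\tag{6}$$

Let $a,b$ be flat fields of classes $c_1,c_2$. Put $c_3=c_1+c_2$ and $u_i=u(c_i)$. Regard the Lie bracket as an element
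$$B\in H=\operatorname{Hom}(\mathfrak g^{c_1}\otimes\mathfrak g^{c_2},\mathfrak g^{c_3}).$$
Operators on $\mathfrak g^{c_i}$ act on $H$, by precomposition for $i=1,2$ and by postcomposition for $i=3$. We mark these actions with the subscript $i$. Operators with different subscripts commute.

Put $\Delta=P_1-P_2$. By flatness,
$$(S_1-S_2)^p[a(\lambda),b(\nu)]=(\Delta^pB)\big(a(\lambda)\otimes b(\nu)\big).$$
So it suffices to show that a power of $\Delta$ kills $B$. Since $X$ and $Y$ are derivations,
$$X_3B=(u_1P_1+u_2P_2)B,\qquad Y_3B=(Y_1+Y_2)B.\tag{7}$$

If $u_3=0$, the first equation reads $X_3B=u_1\Delta B$. Hence $u_1^r\Delta^rB=X_3^rB=0$.

Now let $u_3\neq0$. The first equation in (7) gives $u_3^2P_3^2B=(u_1P_1+u_2P_2)^2B$. Substitute this in the second equation, using the identity
$$u_1P_1^2+u_2P_2^2-\frac{(u_1P_1+u_2P_2)^2}{u_1+u_2}=\frac{u_1u_2}{u_3}\Delta^2 .$$
We obtain
$$\Delta^2B=MB,\qquad M=\frac{u_3}{u_1u_2}(N_3-N_1-N_2).\tag{8}$$

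Set $\mathfrak g_i=0$ for $i<0$ and $\mathfrak g_i=\mathfrak g$ for $i>r$. Let $H_k$ consist of the maps in $H$ that send $\mathfrak g_i^{c_1}\otimes\mathfrak g_j^{c_2}$ into $\mathfrak g_{i+j+k}$ for all $i,j$. Then $H_r=H$ and $H_{-2r}=0$.

Let $\mathcal N$ be the space of operators on $H$ that send every $H_k$ into $H_{k-1}$. It contains $M$, it is stable under left and right multiplication by $\Delta$, and $\mathcal N^{3r}=0$.

By (6), $(\operatorname{ad}\Delta)^rM=0$. Hence for $k\ge0$,
$$\Delta^{k+r}M=\sum_{i<r}\binom{k+r}{i}\big((\operatorname{ad}\Delta)^iM\big)\Delta^{k+r-i}\in\mathcal N\Delta^k.$$
With (8), this gives $\Delta^{k+r+2}B\in\mathcal N\Delta^kB$. Iterating $3r$ times yields $\Delta^{3r(r+2)}B=0$. ∎

## 4. Presenting $E$ by a conformal algebra

**Proposition 4.1.** *In each of the cases (A), (A′), (B) and (C) there are $R$ and $G$ as in §2.1, an action of a subspace $\mathfrak d\subset D^0$ on $R$ by derivations commuting with $G$, and a surjective homomorphism*
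$$\pi:\mathcal L(R)\rtimes\mathfrak d\to E$$
*that is the identity on $\mathfrak d$. They have the following properties.*

* **(P1)** *The kernel of $\pi$ is central and equals $\{a\langle0\rangle:a\in Z\}$, for a subspace $Z\subset R$ with $\dim Z\le2n-2$. In cases (B) and (C), $Z=0$.*
* **(P2)** *There is a central, $G$-fixed $\mathbf k\in R$, killed by $\partial$ and $\mathfrak d$, with $\pi(\mathbf k\langle0\rangle)=k_\delta$.*
* **(P3)** *An $E$-module is restricted if and only if, for all $a$ and $w$, one has $\pi(a\langle i\rangle)w=0$ for $i\gg0$.*
* **(P4)** *For each real root vector $e$ there are real root vectors $e_j,f_j$ $(j\in\mathbb Z)$ with $e_0=e$ that satisfy the relations of $\widehat{\mathfrak{sl}}_2$, with central element $(e|f)k_\delta$. There is $\mathbf e\in R$ with $\mathfrak d\mathbf e\subset\mathbb C\mathbf e+\mathbb C\partial\mathbf e$ such that $\sum_i\pi(\mathbf e\langle i\rangle)z^{-i}$ is a nonzero monomial in $z$ times $\sum_je_jz^{-Tj}$. The same holds for some $\mathbf f\in R$ and the $f_j$.*

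We first note two facts that hold in cases (A), (A′) and (B).

* The dimension of $E^\lambda$ is constant on each set $c\setminus\{0\}$, because $t^\delta$ is invertible on $L$ and $\dim D^\gamma$ is constant on $\Gamma\setminus\{0\}$.
* The centralizer of $E'$ in $E$ is $K^0$. Indeed, it lies in $K$, and an element of $K$ commuting with $D'$ vanishes on $[D',D^0]=D'$.

So every graded subalgebra $\mathfrak g$ between $E'$ and $E$ satisfies the hypotheses on $\mathfrak g$ in Lemma 2.2.

### 4.1. Arbitrary cocycles: cases (A) and (A′)

**Step 1: (A) implies (A′).** We have $\dim D^\gamma=n-1$ for $0\ne\gamma\in\Gamma$. Choose $u:\Lambda\to\mathbb C$ with kernel $\Lambda\cap\mathbb Q\delta$.

Let $0\neq\gamma\in\Gamma\cap\mathbb Q\delta$ and $\theta(\gamma)=0$. Pick $\eta\in\Gamma\setminus\mathbb Q\delta$, and pick $\xi$ with $\xi(\gamma)=1$ and $\xi(\eta)=0$. By (1),
$$[t^\eta d_\xi,\;t^{\gamma-\eta}d_{\theta+\theta(\eta)\xi}]=t^\gamma d_\theta .$$
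Both factors lie in $D$, in degrees where $u\ne0$. This proves (A′).

Condition (A′) also holds in the Hamiltonian case. Here $D^\gamma=\mathbb Ct^\gamma d_{\omega(\gamma,\cdot)}$ for $\gamma\neq 0$, where $\omega$ is an alternating form on $\Lambda$ that is nondegenerate on $\Gamma$. Take $u=\omega(\delta,\cdot)$. Given $\gamma\neq0$ with $u(\gamma)=0$, choose $\eta\in\Gamma$ with $u(\eta)\ne0$ and $\omega(\eta,\gamma)\neq0$. Then $[D^\eta,D^{\gamma-\eta}]=D^\gamma$.

From now on assume (A′). Note that $u(\delta)=0$.

**Step 2: Theorem 3.1 applies to $E$.** Put $x_i=t^{i\delta}d_u$ for $i=1,2$, and take $x=x_1$, $y=x_2$. Let $D_1$ be spanned by the $t^\gamma d_\theta\in D$ with $\theta(\delta)=0$, and let $D_1^\perp\subset K$ be its annihilator. Consider the filtration
$$0\subset D_1^\perp\subset K\subset E_c\subset E_c+D_1\subset E.$$

On $L^\lambda$, the element $x_i$ acts as $u(\lambda)t^{i\delta}$. In $D$ we have
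$$[x_i,t^\gamma d_\theta]=t^{\gamma+i\delta}\big(u(\gamma)d_\theta-i\theta(\delta)d_u\big).$$
So $x_i$ preserves $D_1$ and acts on $D_1^\gamma$ as $u(\gamma)t^{i\delta}$. It acts in the same way on $D/D_1$, which embeds in $\mathbb C[\Gamma]$ by $t^\gamma d_\theta\mapsto\theta(\delta)t^\gamma$.

The required identities therefore hold on $L$, $D_1$ and $D/D_1$. Taking negative transposes gives them on the two subquotients of $K$. The cocycle $\tau$ takes values in $K$, so it affects none of these subquotient actions.

Let $u(\lambda)\neq0$. Then $X$ maps $L^\lambda$ bijectively to $L^{\lambda+\delta}$. It maps $D^\lambda$ injectively to $D^{\lambda+\delta}$, hence bijectively by equality of dimensions. By duality the same holds for $K$. Thus $X:E^\lambda\to E^{\lambda+\delta}$ is bijective.

**Step 3: the local system.** Let $\mathbf k$ be the field of class $0$ with value $k_\delta/T$ at $0$ and value zero elsewhere. By Theorem 3.1 and Lemma 2.1, the flat fields and $\mathbf k$ generate a local system $R$ in $E'$. Its values span a subalgebra, which we claim is $E'$.

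Let $I$ be the subalgebra generated by the $E_c^\lambda$ with $u(\lambda)\neq0$. The remaining homogeneous spaces of $E_c$ normalize this generating set, so $I$ is an ideal of $E_c$. Its image in $L$ is a nonzero graded ideal, so $I+K=E_c$. Hence
$$E_c=[E_c,E_c]=[I,I]\subset I.\tag{9}$$
Together with (A′), this proves the claim.

**Step 4: the four properties.** Take $\mathfrak d=D^0$. Since $\dim R^{\rm cen}\le\dim K^0$, Lemma 2.2 gives
$$\dim\ker\pi=\big(\dim L^0+2\dim D^\delta+\dim R^{\rm cen}\big)-\big(\dim L^0+\dim K^0\big)\le2n-2 .$$
The kernel is central in $\mathcal L(R)$ and has degree $0$, so it also commutes with $\mathfrak d$. Lifting a basis of it to $R_0$ gives $Z$ and proves (P1). Property (P2) is clear. Property (P3) holds because each $R_c$ is finitely generated over $\mathbb C[\partial]$.

For (P4), put $e_j=t^{j\delta}e$, $f_j=t^{j\delta}f$ and $h_j=[e_0,f_j]$. The definition of $\sigma$ gives
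$$[e_i,f_j]=h_{i+j}+i\delta_{i+j,0}(e|f)k_\delta,\qquad[h_i,h_j]=2i\delta_{i+j,0}(e|f)k_\delta .$$
The other relations of $\widehat{\mathfrak{sl}}_2$ are immediate.

Let $\mathbf e$ and $\mathbf f$ be the fields with values $e_j$ and $f_j$, and let $\lambda$ be the degree of $e$. If $u(\lambda)\ne0$, these fields are flat. Otherwise choose $\gamma\in\Gamma$ with $u(\gamma)\neq0$. The fields with values $t^{j\delta-\gamma}h$ and $t^{j\delta+\gamma}e$ are flat, and their $0$-th product is $2\mathbf e$. So $\mathbf e\in R$, and likewise $\mathbf f\in R$.

### 4.2. Rao–Moody cocycles: case (B)

Put $\widehat E=E'\oplus\{d_\theta:\theta(\delta)=0\}$ and $\mathfrak d=\mathbb Cd_{\deg}$. Then $E=\widehat E\rtimes\mathfrak d$, and $-d_{\deg}$ acts on fields as $\partial$.

Let $R$ be spanned by all fields of the form
$$a(\lambda+j\delta)=t^{j\delta}l(j)+t^{\lambda+j\delta}k_{p(j)}+t^{\lambda+j\delta}d_{\theta_j}.$$
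Here $l(j)\in L^\lambda$, $p(j)\in\Lambda\otimes\mathbb C$ and $\theta_j\in\operatorname{Hom}(\Lambda,\mathbb C)$ are polynomial in $j$, and $\theta_j(\lambda+j\delta)=0$. The last two terms occur only if $\lambda\in\Gamma$.

Besides (1) and the formula for $\tau_\mu$, we have
$$[t^\gamma d_\theta,t^\eta k_p]=t^{\gamma+\eta}\big(\theta(\eta)k_p+\theta(p)k_\gamma\big).$$
For $l\in L^\lambda$ and $l'\in L^\nu$ we also have
$$\sigma(l,l')=(t^{-\lambda-\nu}l\,|\,l')\,t^{\lambda+\nu}k_\lambda$$
if $\lambda+\nu\in\Gamma$, and $\sigma(l,l')=0$ otherwise.

By these formulas, $[a(\lambda+i\delta),b(\nu+j\delta)]$ has the same shape as above, with coefficients polynomial in $i$ and $i+j$. The constraint on the $D$-component holds identically in $i$, so it holds for the coefficient of each power of $i$. Hence $R$ is a local system.

The values of $R$ span $\widehat E$. For $L$ and $K$, use constant polynomials. For $t^\lambda d_\theta$ with $\lambda\in\mathbb Q\delta$ and $\theta(\delta)=0$, take $\theta_j=\theta$. For $\lambda\notin\mathbb Q\delta$, take $\theta_j=\theta-j\theta(\delta)\xi$, where $\xi(\lambda)=1$ and $\xi(\delta)=0$. Conversely, in class $0$ the identity $j\theta_j(\delta)=0$ forces $\theta_0(\delta)=0$, so all values lie in $\widehat E$.

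A field in $R^{\rm cen}$ has $l=0$, $\theta_j=0$, and $p(j)\in\mathbb C\delta$ for $j\ne0$. Then also $p(0)\in\mathbb C\delta$, so $R^{\rm cen}=\mathbb C\mathbf k$. Lemma 2.2 gives
$$\dim\mathcal L(R)^0=\dim L^0+2(n-1)+1=\dim\widehat E^0 .$$
Therefore $\pi:\mathcal L(R)\to\widehat E$ is an isomorphism. The fields $\mathbf k,\mathbf e,\mathbf f$ of §4.1 lie in $R$, and (P2)–(P4) follow as before.

### 4.3. Trivial centroid: case (C)

Here we adapt the covariant-algebra construction of [Li1, CLTW]. We have $D=D^0$, $K=K^0$, and $L=\mathfrak{sl}_N(Q)$ for a quantum torus $Q=\bigoplus_\lambda\mathbb Cx^\lambda$ with centre $\mathbb C$. The invariant form is a multiple of the constant term of the trace form. So the bracket of $E_c$ extends to $\mathfrak{gl}_N(Q)\oplus K$.

Write $\Lambda=\mathbb Z\delta\oplus M$ and $w=x^\delta$. Define a character $\chi$ of $M$ by $wx^m=\chi(m)x^mw$, and put $G=\chi(M)$. Let $\mathcal A^m$ be the space of $N\times N$ matrices with entries in $\mathbb Cx^m$.

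Let $\mathcal B$ be the direct sum, over $g\in G$, of copies of $\bigoplus_{m\in M}\mathcal A^m$. Write $a_g$ for $a$ in the $g$-th copy. For $a\in\mathcal A^m$ and $b\in\mathcal A^{m'}$, put
$$a_gb_{g'}=\delta_{g,\chi(m')g'}\,(ab)_{g'},\qquad(a_g|b_{g'})=\delta_{g,\chi(m')g'}\,(a|b),\qquad\rho_{g'}a_g=a_{g'g}.$$
Then $\mathcal B$ is an $M$-graded associative algebra with a graded, symmetric, invariant form. Hence $C=\mathbb C[\partial]\mathcal B\oplus K$ is a Lie conformal algebra, with $K$ central, $\partial K=0$, and
$$[(a_g)_s\,b_{g'}]=[a_g,b_{g'}]+(a_g|b_{g'})(k_m+sk_\delta).$$
With $G$ acting trivially on $K$, the finiteness condition of §2.1 holds. Let $\mathfrak d=D^0$ act on the part of $M$-degree $m$ by $d_\theta=\theta(m)-\theta(\delta)\partial$.

Formula (3) gives
$$[a_1\langle i\rangle,b_1\langle j\rangle]=\big(\chi(m')^iab-\chi(m)^jba\big)_1\langle i+j\rangle+\delta_{i+j,0}\,\chi(m')^i(a|b)\,k_{m+i\delta}\langle0\rangle .$$
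This is the bracket of $aw^i$ and $bw^j$. So we obtain a homomorphism $\mathcal L(C)\to\mathfrak{gl}_N(Q)\oplus K$ by
$$a_g\langle i\rangle\mapsto g^{-i}aw^i,\qquad k\langle0\rangle\mapsto k.$$

Let $R\subset C$ be the subalgebra generated by the $(E_{pq}x^m)_g$ with $p\neq q$, where $E_{pq}$ are matrix units. It is stable under $G$ and $\mathfrak d$. Let $\pi$ be the induced map on $\mathcal L(R)$.

The functions $i\mapsto g^ii^k$ are linearly independent. So by (3), every mode of $a_{(k)}b$ is a linear combination of commutators of modes of $a$ and $b$. Hence $\mathcal L(R)$ is generated by the modes of the off-diagonal generators, and its image is $E_c$.

Grade by the root lattice of $\mathfrak{sl}_N$. The map $\pi$ is injective in each nonzero weight, since there $\mathcal L(R)$ is spanned by the $(E_{pq}x^m)_1\langle i\rangle$. It follows that $\ker\pi$ commutes with the generators, and so is central. It also follows that each generator is a commutator, because this is true in $E_c$.

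Thus $\mathcal L(R)$ is a perfect central extension of the centrally closed algebra $E_c$. So $\mathcal L(R)\cong E_c$, which proves (P1). For (P2), take $\mathbf k=k_\delta$. It is a multiple of the first product of $(E_{12})_1$ and $(E_{21})_1$.

In (P3), only the "if" direction needs proof. The hypothesis gives the required vanishing for real root vectors. For $\lambda\ne0$, the element $x^\lambda$ fails to commute with some $x^\nu$ with $\nu$ in a fixed basis of $\Lambda$. Hence the diagonal part of $E^\lambda$ is spanned by the brackets $[E_{pq}x^\nu,E_{qp}x^{\lambda-\nu}]$, with $\nu$ zero or in that basis. Only finitely many first factors occur, so the vanishing extends to the diagonal part.

For (P4), write $e=E_{pq}aw^i$ with $0\ne a\in\mathbb Cx^m$. Take
$$e_j=E_{pq}aw^{i+j},\quad f_j=E_{qp}w^{j-i}a^{-1},\quad\mathbf e=(E_{pq}a)_1,\quad\mathbf f=(E_{qp}a^{-1})_{\chi(m)}.$$
Matrix multiplication gives the same $\widehat{\mathfrak{sl}}_2$ relations as in §4.1. This completes the proof of Proposition 4.1. ∎

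## 5. Proof of Theorem 1

This last step follows the pattern of [CLT, CTY]. The series $q(e^{z_0})$ in (2) is invertible in $\mathbb C((z_0))$. This has three consequences for any equivariant φ-coordinated quasi module.

(a) The kernel of $Y_W$ is a $G$-stable ideal.

(b) If $Y_W(v,z_1)$ and $Y_W(v',z_2)$ commute, then $Y_W(v_{-1}v',z)=Y_W(v,z)Y_W(v',z)$. Indeed, their product already lies in $\operatorname{Hom}(W,W((z_1,z_2)))$, so we may cancel $q$ and set $z_0=0$.

(c) If $d$ acts on $W$ and is a derivation of the vertex algebra, then the $v$ with $[d,Y_W(v,z)]=Y_W(dv,z)$ form a vertex subalgebra. To see this, choose one $q$ for the three pairs $(v,v')$, $(dv,v')$, $(v,dv')$, and take the commutator of (2) with $d$.

Take $R$ from Proposition 4.1, and define
$$V_E(\ell)=V(R)/\langle\mathbf k-\ell\mathbf 1\rangle .$$
The actions of $G$ and $\mathfrak d$ descend to this quotient. We keep the notation $Z$ for the image of $Z$.

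By Fact 1 and (c), the objects of $\mathcal M(V(R))$ are the $\mathcal L(R)\rtimes\mathfrak d$-modules in which $a\langle i\rangle w=0$ for $i\gg0$. By (P1) and (P3), the objects of $\mathcal M_Z(V(R))$ are then exactly the restricted $E$-modules, with
$$Y_W(a,z)=\sum_i\pi(a\langle i\rangle)z^{-i}\qquad(a\in R).$$
By (P2) and (a), such a module has level $\ell$ if and only if $Y_W$ factors through $V_E(\ell)$. Morphisms agree because $R$ generates $V_E(\ell)$, by (2). This proves part (1). Parts (3) and (4) follow from (P1) and the constructions in §4.

For part (2) we use a second published result.

**Fact 2** ([DLM]). *A nonzero restricted $\widehat{\mathfrak{sl}}_2$-module of level $k$ is integrable if and only if $k$ is a nonnegative integer and $e(z)^{k+1}=f(z)^{k+1}=0$ on it.*

An $E$-module is integrable if and only if it is integrable for each copy of $\widehat{\mathfrak{sl}}_2$ in (P4). The copy attached to $e$ acts with level $\ell_e$. So a nonzero integrable restricted module has integral level.

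For integral $\ell$, let $J$ be the ideal generated by the $G$-translates of
$$(\mathbf e_{-1})^{\ell_e+1}\mathbf 1,\qquad(\mathbf f_{-1})^{\ell_e+1}\mathbf 1,$$
where $e$ runs over the real root vectors. If $d\mathbf e=(c+c'\partial)\mathbf e$, then $d$ acts on $(\mathbf e_{-1})^k\mathbf 1$ as $kc+c'\partial$. Hence $J$ is $\mathfrak d$-stable.

The $e_j$ commute with one another, so (b) gives $Y_W((\mathbf e_{-1})^k\mathbf 1,z)=Y_W(\mathbf e,z)^k$. The same holds for $\mathbf f$. By (P4), Fact 2 and (a), a restricted module of level $\ell$ is integrable if and only if $Y_W$ vanishes on $J$. ∎

## 6. Two obstructions

An alternating 3-cocycle $\Theta:D'\times D'\times D'\to\mathbb C$ of degree $0$ extends by zero to a 3-cocycle of $D=D'\rtimes D^0$. Then $\tau(d,d')=\Theta(d,d',\cdot)$ is an affine cocycle. Both examples below arise this way. They have $D=\operatorname{SCDer}L$ and are of maximal type [BGK, N1].

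### 6.1. The zero modes in case (A)

Let $L=\mathfrak s\otimes\mathbb C[t_0^{\pm1},t_1^{\pm1}]$ with $\mathfrak s$ simple and finite-dimensional. Put
$$\gamma\wedge\eta=\gamma_0\eta_1-\gamma_1\eta_0,\qquad\delta=(1,0),\qquad\deg\gamma=\gamma_0,\qquad u=\delta\wedge\cdot\,.$$
For $\gamma\ne0$, let $\mathsf D_\gamma=t^\gamma d_{\gamma\wedge\cdot}$, and let $\mathsf K_\gamma\in K^\gamma$ be dual to $\mathsf D_{-\gamma}$.

The form $(\mathsf D_\gamma,\mathsf D_\eta)=\delta_{\gamma+\eta,0}$ on $D'$ is invariant. Let $\Theta(d,d',d'')=([d,d'],d'')$ be its Cartan 3-cocycle. In the resulting EALA, $[\mathsf D_\gamma,\mathsf K_{-\gamma}]=k_\gamma$, and for $\gamma+\eta\neq0$,
$$[\mathsf D_\gamma,\mathsf D_\eta]=(\gamma\wedge\eta)(\mathsf D_{\gamma+\eta}+\mathsf K_{\gamma+\eta}),\qquad[\mathsf D_\gamma,\mathsf K_\eta]=(\gamma\wedge\eta)\mathsf K_{\gamma+\eta}.$$

**Proposition 6.1.** *Let $R$ be the local system of §4.1 for this EALA. For every local system $R^+\supset R$ in $E$, the map $\mathcal L(R^+)\to E$ has nonzero kernel.*

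*Proof.* The fields with values $\mathsf K_{(i,1)}$ and $\mathsf D_{(i,1)}+i\mathsf K_{(i,1)}$ are flat. So the field with values $\mathsf D_{(i,1)}$ lies in $R$.

Let $a\in R_0^+$. Write $a(0)\in d_\theta+E_c$, and for $j\ne0$ write
$$a(j\delta)=\frac{\alpha(j)}j\mathsf D_{j\delta}+\frac{\beta(j)}j\mathsf K_{j\delta}+t^{j\delta}g(j),\qquad g(j)\in\mathfrak s.$$
For $j\neq0$,
$$[a(j\delta),\mathsf D_{(i-j,1)}]=\alpha(j)\mathsf D_{(i,1)}+(\alpha(j)+\beta(j))\mathsf K_{(i,1)}+j\,t^{(i,1)}g(j).$$
For $j=0$ this bracket equals $\theta(i,1)\mathsf D_{(i,1)}$. By locality it is polynomial in $j$. Hence $\alpha,\beta,g$ extend to polynomials, with $\beta(0)=-\alpha(0)$ and $\theta=\alpha(0)u$.

For $j\ne0$, the $K$-component of $[a(j\delta),a(-j\delta)]$ is
$$\Big(j\,(g(j)|g(-j))-\frac{\alpha(j)\beta(-j)+\alpha(-j)\beta(j)}{j}\Big)k_\delta .$$
This must also be polynomial in $j$, and its residue at $0$ is $2\alpha(0)^2k_\delta$. So $\alpha(0)=0$, and $a(0)\in E_c$.

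Since the values of $R$ span $E'$, we may choose $a$ with $\alpha\ne0$ of least degree. By (9), there is an $E_c$-valued field $a'\in R_0$ with $a'(0)=a(0)$. If $\mathcal L(R^+)\to E$ were injective, (5) would give $a-a'=\partial a''$ with $a''\in R_0^+$. The polynomial attached to $a''$ would be $-\alpha(j)/j$, contradicting minimality. ∎

### 6.2. Centroids of rank one

Call fields $a,b$ *quasi-local* if $q(S_1S_2^{-1})[a(\lambda),b(\nu)]=0$ for some nonzero polynomial $q$. This is the weaker locality satisfied by vertex operators on quasi modules.

**Proposition 6.2.** *There is an EALA of maximal type with $n=3$ and $\operatorname{rk}\Gamma=1$ having the following property. For every $0\ne\delta\in\Gamma$, no family of pairwise quasi-local fields has values whose span contains $E'$.*

*Proof.* Let $L=\mathfrak{sl}_5(Q\otimes\mathbb C[t^{\pm1}])$, where $Q$ is a quantum 2-torus whose parameter is not a root of unity. Then $\Gamma=\mathbb Z\varepsilon$, where $\varepsilon$ is the degree of $t$. By (1), $D'$ is abelian.

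For $j=1,2,-3$, choose a nonzero linear form $\xi_j$ on $D^{j\varepsilon}$, extended by zero to the other degrees. Then $\Theta=\xi_1\wedge\xi_2\wedge\xi_{-3}$ is a 3-cocycle of degree $0$, and we use the associated $\tau$.

A family whose values span a space containing $E'$ includes fields $a,b$ such that $\xi_1$ is nonzero on the $D$-component of $a(\varepsilon)$ and $\xi_2$ is nonzero on that of $b(2\varepsilon)$. Choose $d\in D^{-3\varepsilon}$ with $\xi_{-3}(d)\ne0$. Let $F(i)$ be the value on $d$ of the $K$-component of
$$[a(\varepsilon+i\delta),\,b(2\varepsilon-i\delta)].$$

The cocycle $\sigma$ contributes nothing to $F$, because $d$ kills every $L^{j\varepsilon}$. The coadjoint action contributes only when one of the two degrees is $0$. The cocycle $\tau$ contributes only when the two degrees are $\varepsilon$ and $2\varepsilon$.

So $F$ has finite support and $F(0)\ne0$. Such a function on $\mathbb Z$ satisfies no nonzero linear recurrence with constant coefficients. Hence $a$ and $b$ are not quasi-local. ∎
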